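\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Spectral sequences on l.c.s. manifolds]{Differentials and stabilization of spectral sequences on locally conformal symplectic manifolds}
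\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we solve the stabilization problem for the spectral sequences which L\^e and Van\v zura attached to a locally conformal symplectic manifold $(M^{2n},\om,\theta)$. We compute all higher differentials from the Jordan blocks of the Lefschetz operator on the Lichnerowicz-Novikov cohomology. For $n\ge3$ we give a necessary and sufficient condition for a family of numbers to be the ranks of these differentials, in all bidegrees and all weights at once, on a compact manifold with non-exact Lee form. As a consequence we list all possible functions which assign to a weight the term at which its spectral sequence stabilizes. The optimal universal bound is $E_{\lceil n/2\rceil+1}$. We also show that the second differential can be non-zero on a compact locally conformal K\"ahler manifold.
\end{abstract}

\maketitle
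\tableofcontents

\section{Introduction}

A locally conformal symplectic (l.c.s.) manifold $(M^{2n},\om,\theta)$ carries a non-degenerate 2-form $\om$ and a closed 1-form $\theta$, the Lee form, such that $d\om=-\theta\wedge\om$. We call it \emph{strict} if $\theta$ is not exact. Otherwise $\om$ is conformal to a symplectic form. Unless stated otherwise, manifolds are connected and have no boundary.

The powers of $\om$ filter the algebra of differential forms. For symplectic manifolds the resulting spectral sequence was introduced by Di Pietro and Vinogradov \cite{PV}. L\^e and Van\v zura \cite{LV} extended it to l.c.s. manifolds. Here one has a whole family of spectral sequences $E^{p,q}_{l,r}$, one for each \emph{weight} $l\in\Z$. They start from the primitive cohomology groups, which generalize those of Tseng and Yau \cite{TY}, and converge to the Lichnerowicz-Novikov cohomology of $d+l\theta\wedge$. The central results of \cite{LV} are stabilization theorems. For strict manifolds they say that the spectral sequences stabilize at $E_{T+1}$ if $\om^T$ is $(d+T\theta\wedge)$-exact \cite[Theorems 5.2, 5.8]{LV}. They do not say when this bound is attained, how the answer depends on $l$, or which differentials can occur.

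Later work concerns mainly the Lefschetz maps in cohomology. Tsai, Tseng and Yau \cite{TTY} expressed their kernels and cokernels on a symplectic manifold through filtered cohomology groups. Angella, Otiman and Tardini \cite{AOT} studied the hard Lefschetz condition on l.c.s. manifolds, and Pan and Sheng \cite{PS} obtained Lefschetz isomorphisms for generic weights in the compact locally conformal K\"ahler case. The existence of l.c.s. forms became a topological question through the work of Eliashberg and Murphy \cite{EM} and of Bertelson and Meigniez \cite{BM}.

In this note we answer the three questions above. Our main result, Theorem \ref{main}, determines all systems of ranks of the differentials $d_{l,r}$, $r\ge 2$, which occur on compact strict l.c.s. manifolds of dimension $2n\ge6$. It has the following consequence. Let $E_{l,s(l)}$ be the first term at which the spectral sequence of weight $l$ is stable. Then a function $s:\Z\to\{2,3,\dots\}$ comes from such a manifold if and only if
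\begin{itemize}
\item $s$ is constant outside a finite set;
\item $s(l+1)\ge s(l)-1$ for all $l$;
\item $s(l)\le n/2+1$ for all $l$, except that for odd $n$ the value of $s$ at $l=(n+1)/2$ may be $(n+3)/2$.
\end{itemize}
Moreover, if $T$ is minimal, the bound $E_{T+1}$ of \cite{LV} is attained exactly when $2T\le n+1$. For every larger $T$ we find the precise range of possibilities.

The main difficulty is absent in symplectic geometry. The Lefschetz operator changes the weight, so infinitely many cohomology groups are linked together, and all of them must be controlled on a single compact manifold. We do this by encoding them in a pair of homomorphisms between finite-dimensional algebras.

The note is organized as follows. In section 2 we define the Jordan blocks of the Lefschetz operator and find the restrictions on them (Lemma \ref{nec}). In section 3 we compute the spectral sequences of an arbitrary l.c.s. manifold from these blocks (Theorem \ref{diff}). Section 4 contains the algebraic models (Propositions \ref{model}, \ref{double}). In section 5 we turn them into l.c.s. manifolds and prove Theorem \ref{main}. In section 6 we deduce the stabilization theorems (Theorems \ref{stab}, \ref{height}). In section 7 we discuss low dimensions and Oeljeklaus-Toma manifolds.

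\section{Jordan blocks of the Lefschetz operator}

In this section we introduce the numerical invariants which govern the spectral sequences and establish their basic properties.

For $w\in\Z$ put $d_w=d+w\theta\wedge$, and let $H^a_w(M)$ be the cohomology of $d_w$ on $\Om^*=\Om^*(M)$. The operator $L=\om\wedge$ satisfies $d_{w+1}L=Ld_w$. By the Lefschetz decomposition \cite[Lemma 3.3]{LV},
\begin{equation}\label{lef}
L^j:\Om^a\to\Om^{a+2j}\ \text{ is injective if } a+j\le n,\ \text{ surjective if } a+j\ge n.
\end{equation}

By a \emph{Lefschetz module} we mean a bigraded vector space $\bigoplus H^a_w$ with a nilpotent operator $L:H^a_w\to H^{a+2}_{w+1}$. The main example is $\bigoplus H^a_w(M)$.

\begin{definition}
Let $G^a_w=H^a_w/LH^{a-2}_{w-1}$, and let $G^a_w(k)\subset G^a_w$ be the image of $H^a_w\cap\ker L^k$. For $k\ge1$ and $j\ge0$ set
$$m(a,w,k)=\dim G^a_w(k)/G^a_w(k-1),\qquad \rho(a,w,j)=\rk (L^j|_{H^a_w}).$$
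The \emph{height} of $(M,\om,\theta)$ is the least $T\ge1$ with $[\om^T]=0$ in $H^{2T}_T(M)$.
\end{definition}

Thus $m(a,w,k)$ is the number of chains $x,Lx,\dots,L^{k-1}x$ with $x\in H^a_w$ in a homogeneous Jordan basis. We call such a chain a \emph{block of type} $(a,w,k)$, and $k$ its \emph{length}. If the spaces $H^a_w$ are finite-dimensional, then
\begin{equation}\label{mrho}
\sum_{i\ge k}m(a,w,i)=\rho(a,w,k-1)-\rho(a-2,w-1,k).
\end{equation}
Hence the blocks of length at least two are determined by the ranks $\rho(a,w,j)$ with $j\ge1$.

\begin{lemma}\label{nec}
Let $(M^{2n},\om,\theta)$ be a l.c.s. manifold of height $T$.

1. All blocks have length at most $T$.

2. If $M$ is strict, then $T\le n$, and there is exactly one block with $a=0$. Its type is $(0,0,T)$.

3. If $M$ is compact, then each function $w\mapsto m(a,w,k)$ has finite values and is constant outside a finite set.
\end{lemma}

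\begin{proof}
1. The operator $L^T$ is multiplication by $[\om^T]=0$.

2. A non-zero $d_w$-closed function $h$ vanishes nowhere, and $w\theta=-d\log|h|$. So $H^0_w(M)=0$ for $w\ne0$, while $H^0_0(M)=\R$. By Poincar\'e duality $H^{2n}_n(M)$ is dual to the space of compactly supported $d_{-n}$-closed functions, which is zero.

3. Triangulate $M$ and choose a primitive of $\theta$ on the star of each vertex. This identifies the simplicial cochains with local coefficients, for all weights, with one finite-dimensional space. The coboundary $\delta_w$, and the cup product $U_w$ with a fixed cocycle representing $[\om^j]$, become matrices whose entries are finite sums $\sum c_ie^{\gamma_iw}$ with real $c_i,\gamma_i$. Their minors have the same form. A non-zero sum of this kind has only finitely many integer zeros, so the rank of such a matrix is constant outside a finite set. Now $\rho(a,w,j)$ is the rank of
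$$(x,y)\mapsto(\delta_wx,\ U_wx+\delta_{w+j}y),\qquad \deg x=a,\ \deg y=a+2j-1,$$
minus the ranks of the two coboundary maps involved. It remains to apply (\ref{mrho}).
\end{proof}

\begin{definition}
Let $\Delta_n=\{(a,w,k)\in\Z^3:\ a\ge1,\ k\ge2,\ a+k\le n\}$. A pair consisting of an integer $T\ge1$ and a function $\mu:\Delta_n\to\Z_{\ge0}$ is \emph{admissible} if $T\le n$, if $\mu(a,w,k)=0$ for $k>T$, and if each function $w\mapsto\mu(a,w,k)$ is constant outside a finite set.
\end{definition}

\section{Spectral sequences and their differentials}

In this section $(M^{2n},\om,\theta)$ is any l.c.s. manifold, compact or not. We compute its spectral sequences from the second term on.

Put $F^p=L^p\Om^*$ for $p\ge0$ and $F^p=\Om^*$ for $p<0$. The spectral sequence of weight $l$ is that of the filtered complex $(F^*,d_l)$. Its differentials are
$$d_{l,r}:E^{p-r,q+r-1}_{l,r}\to E^{p,q}_{l,r},$$
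and we write $R_{l,r}^{p,q}$ for the rank of this map. By (\ref{lef}) the terms $E^{p,q}_{l,r}$ vanish unless $0\le p\le q\le n$. In particular $R^{p,n}_{l,r}=0$ for $r\ge2$.

\begin{theorem}\label{diff}
Let $0\le p\le q\le n-1$, and put $a=q-p$, $w=l-p$. Then for $r\ge1$
\begin{equation}\label{rank}
R^{p,q}_{l,r}=\sum_{\substack{1\le k\le p\\ \min(k,\,n+1-q)=r}}m(a,w,k).
\end{equation}
Furthermore $E^{p,q}_{l,\infty}\cong G^a_w/G^a_w(p)$, and for $0\le p\le n$
$$E^{p,n}_{l,\infty}\cong H^{n+p}_l(M)/L^{p+1}H^{n-p-2}_{l-p-1}(M).$$
\end{theorem}

\begin{proof}
Let $Z$ be the image in $E^{p,q}_{l,0}$ of the $d_l$-closed forms in $F^p\cap\Om^{p+q}$. Let $B_r\subset Z$ be the image of $F^p\cap d_l(F^{p-r}\cap\Om^{p+q-1})$. By the construction of a spectral sequence \cite[Chapter 2]{McC}, the image of $d_{l,r}$ is $B_r/B_{r-1}$, and $E^{p,q}_{l,\infty}=Z/B_r$ for large $r$.

Since $a+1+p\le n$, the map $L^p$ is injective in degrees at most $a+1$. So it identifies $E^{p,q}_{l,0}$ with $\Om^a/L\Om^{a-2}$, and $L^p\alpha$ is $d_l$-closed if and only if $d_w\alpha=0$. Likewise, if $\alpha=L\gamma$ is $d_w$-closed, then $d_{w-1}\gamma=0$. Under this identification $B_0$ is the image of the $d_w$-exact forms. Therefore
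$$Z/B_0\cong G^a_w .$$

Let $\alpha\in\Om^a$ be $d_w$-closed. If $r\le\min(p,n-q)$, then $L^p\alpha\in d_lF^{p-r}$ means that
$$L^{p-r}(L^r\alpha-d_{w+r}\beta)=0\quad\text{for some }\beta\in\Om^{a+2r-1}.$$
As $(a+2r)+(p-r)=q+r\le n$, this is equivalent to $L^r[\alpha]=0$ by (\ref{lef}). If $r\ge p$ or $r>n-q$, then $F^{p-r}$ contains all of $\Om^{p+q-1}$, again by (\ref{lef}). In this case $L^p\alpha\in d_lF^{p-r}$ means that $L^p[\alpha]=0$. We conclude that
$$B_r/B_0\cong\begin{cases}G^a_w(\min(r,p))&\text{if } r\le n-q,\\ G^a_w(p)&\text{if } r>n-q.\end{cases}$$
This gives (\ref{rank}) and the formula for $E^{p,q}_{l,\infty}$.

Finally, $F^p$ contains $\Om^{n+p}$, and the $d_l$-closed forms in $F^{p+1}\cap\Om^{n+p}$ are the forms $L^{p+1}\alpha$ with $d_{l-p-1}\alpha=0$. This gives $E^{p,n}_{l,\infty}$ and completes the proof of Theorem \ref{diff}.
\end{proof}

\begin{corollary}\label{inv} (cf. \cite[Theorem 4.6]{LV})
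1. From the second term on, the spectral sequences are determined up to isomorphism by $n$ and the Lefschetz module. In particular they do not change if $\om$ is replaced by a non-degenerate form $\om+d_1\lambda$.

2. For compact $M$, the ranks $R^{p,q}_{l,r}$ with $r\ge2$ determine, and are determined by, the numbers $m(a,w,k)$ with $k\ge2$ and $a+k\le n-1$.
\end{corollary}

\begin{proof}
1. After choosing complements, the second term is the direct sum of the limit term and of the pieces on which some $d_{l,r}$, $r\ge2$, is an isomorphism. Theorem \ref{diff} gives the dimensions of all these summands.

2. Only the stated blocks enter (\ref{rank}) for $r\ge2$. Conversely, for $a+p\le n-1$ we have $\sum_{r\ge2}R^{p,a+p}_{w+p,r}=\sum_{2\le k\le p}m(a,w,k)$.
\end{proof}

\begin{remark}\label{corr}
Two statements of \cite{LV}, which we do not use, need correction.

1. The image of $d_{l,1}$ in $E^{n,n}_{l,1}=\Om^{2n}$ is $d_l\Om^{2n-1}\ne0$. So the spectral sequence is never stable at $E_1$, and the K\"ahler theorem \cite[Theorem 6.2]{LV} has to be read for the rows $q\le n-1$.

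2. According to \cite[Theorem 4]{PV} and \cite[Theorem 5.13]{LV}, the spectral sequence of a compact symplectic manifold is stable at $E_2$. This is not always so. The Kodaira-Thurston manifold $K$ has a class $0\ne x\in H^1(K)$ with $Lx=0$. On $K\times K\times\C P^1$ the class $y=x\times x\times1$ satisfies $Ly\ne0=L^2y$. Since $[\om]^3\neq0$, it does not lie in $\ker L+\R[\om]$. Hence $m(2,w,2)\ne0$, and $R^{2,4}_{l,2}\ne0$ by (\ref{rank}).
\end{remark}

\section{Pencils of algebras}

In this section we construct, for each admissible pair, a finite-dimensional algebraic model with the required blocks and with Poincar\'e duality.

Algebras are commutative differential graded algebras over $\Q$ in non-negative degrees. An algebra $A$ is connected if $A^0=\Q$. A \emph{pencil} $\bA=(A,A',f,g)$ is a pair of homomorphisms $f,g:A\to A'$. Let $\Q[t,dt]$ be the algebra of polynomial forms on $[0,1]$, and put
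$$C_w(\bA)=\{(x,b)\in A\times(\Q[t,dt]\otimes A'):\ b|_{t=0}=f(x),\ b|_{t=1}=2^wg(x)\}.$$
Componentwise multiplication maps $C_w\times C_{w'}$ to $C_{w+w'}$. So the cohomology groups $H^a_w(\bA)=H^a(C_w(\bA))$ form a bigraded ring. With $D_w=f-2^wg$, the projection to $A$ gives a natural exact sequence
\begin{equation}\label{les}
H^{a-1}(A)\xrightarrow{D_w}H^{a-1}(A')\xrightarrow{\ \partial\ }H^a_w(\bA)\to H^a(A)\xrightarrow{D_w}H^a(A').
\end{equation}
For finite-dimensional algebras, multiplication by a class $u\in H^2_1(\bA)$ makes $H(\bA)=\bigoplus H^a_w(\bA)$ a Lefschetz module.

If the differentials of $A$ and $A'$ vanish, then
\begin{equation}\label{split}
H^*_w(\bA)=\ker D_w\oplus dt\cdot\coker D_w .
\end{equation}
The summands are represented by the cocycles $(x,f(x))$ and $(0,dt\otimes b)$. An element $u\in A^2\cap\ker D_1$ acts on the first summand by $u$ and on the second by $f(u)$.

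\begin{proposition}\label{model}
Let $(T,\mu)$ be admissible. There are a pencil $\bA$ of finite-dimensional connected algebras, with zero differentials and zero above degree $2n-2$, and a class $u\in H^2_1(\bA)$ with the following property. Apart from blocks of length one, $H(\bA)$ consists of one block of type $(0,0,T)$ and of $\mu(a,w,k)$ blocks of each type $(a,w,k)\in\Delta_n$.
\end{proposition}

\begin{proof}
Let $\Pi_j\subset\Q[\eta]$ be the space of polynomials of degree at most $j$, and let $\sigma$ be the shift, $(\sigma h)(\eta)=h(\eta+1)$. Give $u$ degree 2 and $\eta$ degree 0, and set
$$S=\bigoplus_{0\le j<T}\Pi_ju^j,\qquad \phi(hu^j)=2^j(\sigma h)u^j .$$
Here $S$ is the ring $\Q[u,\eta u]$ truncated in degree $2T$, and $\phi$ is an automorphism of it. Consider the pencil $(S,S,\phi,\mathrm{id})$. On $\Pi_ju^j$ the map $D_w=2^j\sigma-2^w$ is invertible if $w\ne j$. If $w=j$, its kernel is $\Q u^j$ and its image is $\Pi_{j-1}u^j$. Hence the kernels in (\ref{split}) form one block of type $(0,0,T)$. On the cokernels $u$ acts by zero, because $u\cdot\Pi_ju^j$ lies in the image of $D_{j+1}$.

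Next let $U,U'$ be graded $S$-modules in positive degrees. Let $g:U\to U'$ be $S$-linear, and let $f:U\to U'$ satisfy $f(xy)=\phi(x)f(y)$. The square-zero extensions $S\oplus U$ and $S\oplus U'$ then form a pencil. Its Lefschetz module is the previous one plus the kernels and cokernels of the maps $D_w:U\to U'$. Fix $a\ge1$ and $2\le k\le T$ with $a+k\le n$, and let $e$ be a symbol of degree $a$. We use two kinds of modules.

(a) \emph{One block of type $(a,v,k)$.} Put
$$U=U'=\bigoplus_{0\le j<k}\Pi_ju^je,\qquad g=\mathrm{id},\qquad f(hu^je)=2^{v+j}(\sigma h)u^je.$$
By the computation above this contributes one block of type $(a,v,k)$ and some blocks of length one.

(b) \emph{One block of type $(a,v,k)$ for every $v$ outside a given finite set $W\subset\Z$.} Consider the space
$$\Ee_j=\bigoplus_{v\in W}2^{v\eta}\,\Pi_j$$
of functions $\Z\to\Q$. It is the solution space of the recurrence $\prod_{v\in W}(\sigma-2^v)^{j+1}h=0$. Recall that a solution of a linear recurrence of order $i$, with non-zero characteristic roots, is determined by $i$ consecutive values. Choose an integer $K>k|W|$. Let $\Phi$ and $\Phi'$ be the spaces of $\Q$-valued functions on $\{0,\dots,K\}$ and $\{0,\dots,K-1\}$. For $j<k$ the space $\Ee_j$ embeds into both by restriction. Put
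$$U=\bigoplus_{0\le j<k}(\Phi/\Ee_j)u^je,\qquad U'=\bigoplus_{0\le j<k}(\Phi'/\Ee_j)u^je .$$
These are $S$-modules, because $\Pi_i\Ee_j\subset\Ee_{i+j}$. Let $g$ be the restriction, and let $f(hu^je)=2^j(\sigma h)u^je$. This is well defined since $\sigma\Ee_j=\Ee_j$.

On the $j$-th summand $D_{v+j}=2^j(\sigma-2^v)$. This map is onto, because $\sigma-2^v:\Phi\to\Phi'$ is onto. By a count of dimensions its kernel is a line. This line is spanned by
$$2^{v\eta}u^je\quad\text{if } v\notin W,\qquad\qquad \eta^{j+1}2^{v\eta}u^je\quad\text{if } v\in W.$$
Indeed, these elements lie in the kernel. They are non-zero, since in each case the function and $\Ee_j$ span the solution space of a recurrence of order $(j+1)|W|+1\le K$. For fixed $v\notin W$ the elements of the first kind form a block of type $(a,v,k)$. The elements of the second kind are killed by $u$, because $\eta^{j+1}2^{v\eta}\in\Ee_{j+1}$. So they give blocks of length one.

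Now suppose that $\mu(a,v,k)=c$ for all $v$ outside a finite set $W$. Take $c$ copies of (b), and $\mu(a,v,k)$ copies of (a) for each $v\in W$. The direct sum over the finitely many pairs $(a,k)$ gives the required pencil. The degrees are as stated, since $2T-2\le2n-2$ and $a+2k-2\le 2n-3$. This completes the proof of Proposition \ref{model}.
\end{proof}

A \emph{trace} on a pencil $\bA$ is a linear map $\tau:H^{2n}_0(\bA)\to\Q$ such that the pairing $(x,y)\mapsto\tau(xy)$ on $H^a_w(\bA)\times H^{2n-a}_{-w}(\bA)$ is perfect for all $a$ and $w$. The next construction adapts to pencils the familiar extension of an algebra by its dual.

\begin{proposition}\label{double}
Let $\bA$ be a pencil of finite-dimensional connected algebras, with zero differentials and zero above degree $2n-2$. Then $\bA$ is contained in a pencil $\hat\bA$ of finite-dimensional connected algebras which has a trace. Moreover $H(\hat\bA)=H(\bA)\oplus H'$, where $H'$ is an ideal which the trace puts in duality with $H(\bA)$.
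\end{proposition}

\begin{proof}
Let $N^i=(A^{2n-i})^*$ and $N'^{\,i}=(A'^{\,2n-1-i})^*$. These spaces lie in positive degrees. They are modules over $A$ and $A'$ by the rule $\la y,x\alpha\ra=\la yx,\alpha\ra$. The transposes $f^*,g^*:N'\to N$ have degree 1, and $f^*(f(x)\beta)=xf^*\beta$, $g^*(g(x)\beta)=xg^*\beta$. Hence $Q=N'\oplus N'\oplus N$ is a differential graded $A$-module with
\begin{align*}
x(\beta_0,\beta_1,\alpha)&=(f(x)\beta_0,\ g(x)\beta_1,\ x\alpha),\\
d(\beta_0,\beta_1,\alpha)&=(0,\ 0,\ (-1)^i(f^*\beta_0-g^*\beta_1))\quad\text{in degree } i.
\end{align*}
Let $\hat\bA$ consist of the square-zero extensions $A\oplus Q$ and $A'\oplus N'$, with $f$ and $g$ extended by $(\beta_0,\beta_1,\alpha)\mapsto\beta_0$ and $(\beta_0,\beta_1,\alpha)\mapsto\beta_1$. Then $C_w(\hat\bA)=C_w(\bA)\oplus C'_w$, where $\bigoplus C'_w$ is an ideal of square zero.

Let $\tau$ vanish on $C_0(\bA)$, and on elements of degree $2n$ in $C'_0$ put
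$$\tau\big((\beta_0,\beta_1,\alpha),\ b_0(t)+dt\otimes b_1(t)\big)=\la1,\alpha\ra-\int_0^1\la1,b_1(t)\ra\,dt .$$
On the differential of an element of degree $2n-1$ with first component $(\beta_0,\beta_1,\alpha)$, both terms equal $\la1,\beta_1-\beta_0\ra$. So $\tau$ descends to cohomology.

An element of $C'_{-w}$ is determined by its components in $N$ and in $\Q[t,dt]\otimes N'$, and these are arbitrary. Since $\Q[t,dt]/\Q$ is acyclic, the elements
$$\big((\beta,2^w\beta,\alpha),\ \beta\big),\qquad \beta\in N',\ \alpha\in N,$$
form a subcomplex with the same cohomology. Its differential is $\pm D_w^*:N'\to N$. The trace of the product of a cocycle $(x,f(x)+dt\otimes b)\in C_w(\bA)$ with such an element is $\la x,\alpha\ra-\la b,\beta\ra$. This pairs $\ker D_w\oplus\coker D_w$ perfectly with $\coker D_w^*\oplus\ker D_w^*$. In view of (\ref{split}) this completes the proof.
\end{proof}

\section{Realization on compact l.c.s. manifolds}

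In this section we prove that the restrictions found in Lemma \ref{nec} are the only ones.

\begin{theorem}\label{main}
Let $n\ge3$, $T\ge1$ and $\mu:\Delta_n\to\Z_{\ge0}$. There is a compact strict l.c.s. manifold $(M^{2n},\om,\theta)$ of height $T$ with $m|_{\Delta_n}=\mu$ if and only if $(T,\mu)$ is admissible.

Consequently, a family of numbers $R^{p,q}_{l,r}$ ($l\in\Z$, $r\ge2$, $0\le p\le q\le n-1$) is the family of ranks of the higher differentials of a compact strict l.c.s. $2n$-manifold if and only if it is given by (\ref{rank}), where $m$ counts one block of type $(0,0,T)$ and the blocks prescribed by $\mu$, for some admissible pair $(T,\mu)$.
\end{theorem}

We pass from a pencil to a space, then to a manifold, and then to a l.c.s. form. Throughout this section $n\ge3$, $\bA=(A,A',f,g)$ is a pencil of finite-dimensional connected algebras with a trace $\tau$, and $u\in H^2_1(\bA)$. For a connected space $X$ and a homomorphism $\xi:\pi_1(X)\to\Z$, let $\Q_w$ be the local system with monodromy $2^{w\xi}$, and write $H^a_w(X)=H^a(X;\Q_w)$.

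The first step uses Sullivan's polynomial forms $A_{PL}$ and the Hirsch lemma \cite{Su}, \cite{GM}, which we recall. Let $\pi:Y^+\to Y$ be a principal $K(\Z,i)$-fibration, $i\ge1$, over a connected space of finite type (that is, homotopy equivalent to a CW complex with finite skeleta). Suppose that its rational characteristic class is $\nu[c]$, where $c\in A_{PL}^{i+1}(Y)$ and $\nu\neq0$. Then $\pi^*c$ has a primitive whose restriction to the fibre generates its $i$-th rational cohomology group. Any such primitive defines a quasi-isomorphism $A_{PL}(Y)\otimes\Lambda(x)\to A_{PL}(Y^+)$, where $dx=c$.

\begin{lemma}\label{space}
There are a connected CW complex $X$ with finite skeleta, an epimorphism $\xi:\pi_1(X)\to\Z$, a class $\tilde u\in H^2_1(X)$ and a homomorphism of bigraded rings $\psi:\bigoplus H^a_w(X)\to H(\bA)$ such that $\psi(\tilde u)=u$ and, for all $w$,

1. $\psi:H^a_w(X)\to H^a_w(\bA)$ is onto for $a\le n$;

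2. $\psi$ is injective on $\tilde u\,H^a_w(X)$ for $a\le n-2$.
\end{lemma}

\begin{proof}
By an \emph{approximation} we mean the following data:
\begin{itemize}
\item connected simplicial sets $Y,Y'$ of finite type and two maps $Y'\to Y$;
\item a pencil $\bP=(P,P',f,g)$ of finitely generated connected algebras;
\item a morphism $\iota$ from $\bP$ to the pencil $A_{PL}(Y)\rightrightarrows A_{PL}(Y')$ which is a quasi-isomorphism on $P$ and on $P'$;
\item a morphism $\psi:\bP\to\bA$.
\end{itemize}
Let $X$ be the double mapping cylinder of the two maps, and let $\xi$ count the passages through the cylinder. The local system $\Q_w$ is obtained by gluing trivial systems on $Y$ and on $Y'\times\Delta^1$ with the factors $1$ and $2^w$. So $\iota$ induces a multiplicative map from $C_w(\bP)$ to the polynomial forms on $X$ with values in $\Q_w$. By (\ref{les}), the Mayer-Vietoris sequence and the five lemma, it identifies $H^a_w(\bP)$ with $H^a_w(X)$. It is therefore enough to find an approximation such that $H(\bP)$ has properties 1 and 2.

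\smallskip
\emph{Step 1: a first approximation.} As $A$ and $A'$ are connected, $H^1(A)$ and $H^1(A')$ are their spaces of closed elements of degree 1. Put $P=\Lambda H^1(A)$ and $P'=\Lambda H^1(A')$, with the obvious $\psi$. Choose lattices $\Gamma\subset H^1(A)^*$ and $\Gamma'\subset H^1(A')^*$ such that the transposes of $f$ and $g$ map $\Gamma'$ into $\Gamma$. Let $Y$ and $Y'$ be the nerves of these groups. A homomorphism $\Gamma\to\Q$ is a 1-cocycle on $Y$, so it defines a closed 1-form with constant coefficients on each simplex. This construction is natural in $\Gamma$ and gives $\iota$.

\smallskip
\emph{Step 2: two moves.} Let $c\in P'$ be closed of degree $i+1\ge2$, and let $\psi(c)=de$. The \emph{edge move} adjoins to $P'$ a generator $x$ of degree $i$ with $dx=c$ and $\psi(x)=e$. It replaces $Y'$ by a principal $K(\Z,i)$-fibration over $Y'$ whose class is an integral lift of $\nu[\iota c]$, $\nu\ne0$. By the Hirsch lemma $\iota$ extends, and we get a new approximation.

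If instead $c\in P$, the \emph{vertex move} adjoins $x$ to $P$ and replaces $Y$ by a fibration $Y^+$ in the same way. It also adjoins to $P'$ two generators $f(x)$ and $g(x)$, with differentials $f(c)$, $g(c)$ and images $f(e)$, $g(e)$ under $\psi$. The space $Y'$ is replaced by the pull-back of $Y^+\times Y^+\to Y\times Y$, and $\iota$ sends the two generators to the two pull-backs of $\iota(x)$. By the Hirsch lemma, applied twice, this is again an approximation.

We shall use the following observation. Adjoining generators of degree $i$ to a connected algebra does not change its cohomology in degrees less than $i$. It does not change it in degree $i$ either, if the differentials of the new generators have linearly independent classes.

\smallskip
\emph{Step 3: surjectivity.} By moves with $c=0$ and $e$ closed of degree at least 2, we make $H(P)\to H(A)$ and $H(P')\to H(A')$ onto. These maps remain bijective in degrees 0 and 1. Then we apply edge moves to a basis of the kernel of $H^a(P')\to H^a(A')$, for $2\le a\le n$. Denote the result by $\bP_1$.

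Let $y\in H^a_w(\bA)$, $a\le n$. Lift its image in $H^a(A)$ to $x\in H^a(P)$. Then $\psi(D_wx)=0$, so $D_wx$ vanishes in $H^a(P'_1)$. By (\ref{les}), $x$ lifts to $H^a_w(\bP_1)$. The image of this lift differs from $y$ by an element of $\partial H^{a-1}(A')$, and such elements are in the image of $\psi$. So $\bP_1$ has property 1. All these surjectivity properties persist under further moves. Fix a lift $\tilde u$ of $u$, taking $\tilde u=0$ if $u=0$.

\smallskip
\emph{Step 4: injectivity.} We claim that, for $k\ge3$, finitely many moves lead from the current pencil $\bP$ to a pencil $\bP^+$ such that for all $w$
\begin{enumerate}
\item[(i)] the kernel of $\psi$ on $H^k_w(\bP)$ maps to zero in $H^k_w(\bP^+)$;
\item[(ii)] $H^a_w(\bP)\to H^a_w(\bP^+)$ is bijective for $a\le k-2$.
\end{enumerate}
First apply vertex moves to a basis of the kernel of $H^k(P)\to H^k(A)$, obtaining $\bP_2$. Then apply edge moves to a basis of the kernel of $H^{k-1}(P'_2)\to H^{k-1}(A')$, obtaining $\bP^+$. The new generators have degrees $k-1$ and $k-2$. By the observation in Step 2, the cohomology of both algebras is unchanged in degrees at most $k-2$. So (ii) follows from (\ref{les}).

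Let $\kappa\in H^k_w(\bP)$ and $\psi(\kappa)=0$. Its image in $H^k(P_2)$ is zero, so in $H^k_w(\bP_2)$ we have $\kappa=\partial b$ with $b\in H^{k-1}(P_2')$. Since $\partial\psi(b)=0$, the class $\psi(b)$ lies in $D_wH^{k-1}(A)$. As $H(P_2)\to H(A)$ is onto, we can change $b$ by an element of $D_wH^{k-1}(P_2)$ so that $\psi(b)=0$. Then $b$ is killed by the edge moves. This proves (i).

Property 2 holds for $a=0$ by the choice of $\tilde u$, because $H^0_0(\bP)=\Q$ and $H^0_w(\bP)=0$ for $w\ne0$. If it holds for $\bP$ in degrees $a<k-2$, then by (i) and (ii) it holds for $\bP^+$ in degrees $a\le k-2$. Applying the claim for $k=3,\dots,n$ we complete the proof of Lemma \ref{space}.
\end{proof}

The second step follows the usual pattern of rational surgery, cf. \cite[\S13]{Su}.

\begin{lemma}\label{manifold}
There are a compact stably parallelizable manifold $N^{2n}$, an epimorphism $\xi:\pi_1(N)\to\Z$ and a class $u_N\in H^2_1(N)$ such that, for all $a$, $w$ and all $j\ge1$, the rank of $u_N^j$ on $H^a_w(N)$ equals the rank of $u^j$ on $H^a_w(\bA)$.
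\end{lemma}

\begin{proof}
Take $X$ from Lemma \ref{space}. The functional $\tau\psi$ on $H^{2n}(X;\Q)$ is a class $z\in H_{2n}(X;\Q)$. Rational framed bordism coincides with rational homology, by Serre's finiteness theorem \cite{Se}. So there are a compact stably framed manifold $N$ and a map $h:N\to X$ with $h_*[N]=\nu z$, $\nu\ne0$. By framed surgery below the middle dimension \cite[Theorem 1.2]{Wa} we may assume that $h$ is $n$-connected. Then $N$ is connected and $\pi_1(N)=\pi_1(X)$. The map $h^*:H^a_w(X)\to H^a_w(N)$ is bijective for $a<n$ and injective for $a=n$. Put $u_N=h^*\tilde u$ and $a'=2n-a-2j$.

If $a+2j\le n$, then $u_N^jH^a_w(N)\cong\tilde u^jH^a_w(X)\cong u^jH^a_w(\bA)$, the second isomorphism by Lemma \ref{space}.

If $a<n<a+2j$, then also $a'<n$. By Poincar\'e duality the rank of $u_N^j$ is the rank of the bilinear form
$$(x,y)\mapsto\la h^*(\tilde u^jxy),[N]\ra=\nu\,\tau\big(u^j\psi(x)\psi(y)\big)$$
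on $H^a_w(X)\times H^{a'}_{-w-j}(X)$. Since $\psi$ is onto in these degrees and $\tau$ is a trace, this is the rank of $u^j$ on $H^a_w(\bA)$.

If $a\ge n$, then for both $N$ and $\bA$ the map in question is the transpose of the corresponding map on $H^{a'}_{-w-j}$. Here $a'<n$, so the previous cases apply.
\end{proof}

The third step rests on two existence theorems. Every almost contact structure on a compact manifold is homotopic to an overtwisted contact structure \cite{BEM}. A connected almost symplectic cobordism of dimension $2n>4$ between non-empty contact manifolds, with overtwisted negative end, admits a Liouville form inducing the given contact structures on its ends \cite[Theorem 1.1]{EM}. The gluing below is a variant of the proof of \cite[Theorem 1.8]{EM}. It could be replaced by the stronger result \cite[Theorem A]{BM}.

\begin{lemma}\label{lcs}
For $N$, $\xi$, $u_N$ as in Lemma \ref{manifold} there is a compact strict l.c.s. manifold $(M^{2n},\om,\theta)$ such that, for $j\ge1$, $\rho(a,w,j)$ equals the rank of $u_N^j$ on $H^a_w(N)$.
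\end{lemma}

\begin{proof}
Choose a closed 1-form $\theta_N$ in the class $\pm(\log2)\xi$ such that $d+w\theta_N\wedge$ computes $H^*_w(N)\otimes\R$. Represent $u_N$ by a $(d+\theta_N\wedge)$-closed 2-form $\beta$. The primitive class $\xi$ is dual to a connected non-separating hypersurface \cite{MP}. Two parallel copies $\Sigma_0,\Sigma_1$ of it cut $N$ into two connected pieces. Take a closed ball $B$ whose interior meets both pieces, and put $N^\circ=N\setminus B$. We may assume that $\theta_N$ and $\beta$ vanish near $B$.

We modify $N$ inside $B$, away from $\Sigma_0\cup\Sigma_1$. First we join the two pieces by an orientable tube $S^{2n-1}\times[0,1]$, with middle sphere $\Sigma_2$. The Euler characteristic is even, since the manifold is stably parallelizable. We make it zero by connected sums with copies of $S^1\times S^{2n-1}$ or $S^2\times S^{2n-2}$. The resulting manifold $M\supset N^\circ$ is stably parallelizable with $\chi(M)=0$. Hence it is parallelizable \cite{BK}, and it has an almost symplectic structure.

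The hypersurfaces $\Sigma_0,\Sigma_1,\Sigma_2$ cut $M$ into two connected pieces $V$ and $V'$. Co-orient $\Sigma_0$ and $\Sigma_1$ from $V$ to $V'$, and $\Sigma_2$ from $V'$ to $V$. Then $V$ and $V'$ are cobordisms with non-empty ends. By \cite{BEM} and \cite{EM} they carry Liouville forms $\lambda$ and $\lambda'$ which induce the same contact structure on each $\Sigma_i$. Attaching pieces of the symplectizations to the ends, we arrange that $\lambda'=e^{c_i}\lambda$ on $\Sigma_i$ for constants $c_i$. The constants $c_0$ and $c_1$ may be any sufficiently negative numbers, so their difference is arbitrary.

Gluing along the Liouville collars gives a 1-form on $M$ with values in an oriented flat line bundle, whose differential is non-degenerate. After trivializing the bundle we get a closed 1-form $\theta$ and a 1-form $\lambda_M$ such that $d\lambda_M+\theta\wedge\lambda_M$ is non-degenerate. On $N^\circ$ the class of $\theta$ is $\pm(c_0-c_1)\xi$. Choosing $c_0-c_1$ and the trivialization suitably, we get $\theta=\theta_N$ on $N^\circ$. In particular $\theta$ is not exact. Extend $\beta$ by zero. For a large constant $C$,
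$$\om=\beta+C(d\lambda_M+\theta\wedge\lambda_M)$$
is a l.c.s. form with Lee form $\theta$, and $[\om]=[\beta]$.

It remains to compare the ranks, and we may assume that $a\le2n-2$. Let $Y$ be $M$ or $N$. With real coefficients, multiplication by $\beta^j$ factors through cohomology with compact supports:
$$H^a_w(Y)\to H^a_w(N^\circ)\xrightarrow{\ \beta^j\ }H^{a+2j}_{w+j,\,c}(N^\circ)\to H^{a+2j}_{w+j}(Y).$$
The first arrow is onto. For $a\ge1$ this follows from the Mayer-Vietoris sequence, since $H^a(S^{2n-1})=0$. For $a=0$ it holds because $H^0_w(N^\circ)$ consists of the constants if $w=0$ and vanishes otherwise. The last arrow is the transpose of a restriction map in degree $2n-a-2j\le2n-2$, so it is injective. Hence in both cases the rank is that of the middle arrow. This completes the proof of Lemma \ref{lcs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Admissibility is necessary by Lemma \ref{nec}. Conversely, let $(T,\mu)$ be admissible. Take $\bA$ and $u$ from Proposition \ref{model}, and $\hat\bA$ from Proposition \ref{double}. The blocks of $H'$ are dual to those of $H(\bA)$. The dual of a block of type $(a,w,k)$ has length $k$ and starts in degree $a^*=2n+2-a-2k$. All blocks of $H(\bA)$ with $k\ge2$ satisfy $a+k\le n$, so their duals satisfy $a^*+k\ge n+2$. Therefore $H(\hat\bA)$ has exactly $\mu(a,w,k)$ blocks of each type in $\Delta_n$, and $u^{T-1}\ne0=u^T$.

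Applying Lemmas \ref{manifold} and \ref{lcs} to $\hat\bA$, we get a compact strict l.c.s. manifold with the same ranks $\rho(a,w,j)$, $j\ge1$, as $H(\hat\bA)$. The ranks $\rho(0,0,j)$ show that its height is $T$, and (\ref{mrho}) shows that $m|_{\Delta_n}=\mu$. The second assertion follows from the first, Lemma \ref{nec}.2 and Corollary \ref{inv}.2.
\end{proof}

\begin{remark}
The blocks of length one cannot be prescribed freely, since the Euler characteristic of $H^*_w(M)$ does not depend on $w$. We do not control them, nor do we classify the blocks with $a+k=n+1$. Neither kind contributes to a differential $d_{l,r}$ with $r\ge2$, but both can contribute to the dimensions of the limit terms.
\end{remark}

\section{Stabilization theorems}

In this section we determine where the spectral sequences stabilize, first weight by weight and then in terms of the height.

Let $s(l)$ be the least $r\ge2$ such that $d_{l,r'}=0$ for all $r'\ge r$. By Remark \ref{corr}.1 nothing is lost in requiring $r\ge2$. Say that a block of type $(a,w,k)$ \emph{contributes} the number
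\begin{equation}\label{contr}
\min(k,\ n+1-a-p)
\end{equation}
to the weight $l=w+p$, for each $p\ge k$. By Theorem \ref{diff}, $s(l)-1$ is the maximum of 1 and of all contributions to $l$. A block with $k=1$ or $a+k\ge n$ contributes at most 1.

\begin{theorem}\label{stab}
1. On every l.c.s. manifold $M^{2n}$ of height $T$,
$$s(l)\le\min(T,\lceil n/2\rceil)+1\quad\text{for all } l .$$

2. Let $n\ge3$. A function $s:\Z\to\{2,3,\dots\}$ comes from a compact strict l.c.s. manifold $M^{2n}$ if and only if
\begin{enumerate}
\item[(a)] $s$ is constant outside a finite set;
\item[(b)] $s(l+1)\ge s(l)-1$ for all $l$;
\item[(c)] for each $l$, either $s(l)\le n/2+1$, or $l=(n+1)/2$ and $s(l)=l+1$.
\end{enumerate}
In particular the universal bound $\lceil n/2\rceil+1$ is attained for every $n\ge3$.
\end{theorem}

\begin{proof}
1. A contribution $r$ as in (\ref{contr}) satisfies $r\le k\le T$ and
\begin{equation}\label{2r}
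2r\le k+(n+1-a-p)\le n+1-a .
\end{equation}

2. Condition (a) follows from Lemma \ref{nec}.3, because only finitely many triples $(a,k,p)$ give a contribution greater than 1. Replacing $p$ by $p+1$ lowers (\ref{contr}) by at most 1, which gives (b). If $2r=n+1$ in (\ref{2r}), then $a=0$ and $k=p=r$. By Lemma \ref{nec}.2 we then have $w=0$, so $l=r$. This gives (c).

Conversely, let $s$ satisfy (a), (b), (c), and put $r_l=s(l)-1$. To each $l$ with $r_l\ge2$ we assign one block of type
\begin{equation}\label{type}
(n+1-2r_l,\ l-r_l,\ r_l).
\end{equation}
If the second alternative in (c) occurs, put $T=(n+1)/2$. The block assigned to $l=T$ then has type $(0,0,T)$. Otherwise put $T=n$, in which case the block $(0,0,T)$ contributes at most 1. All the other types (\ref{type}) lie in $\Delta_n$ and have length at most $T$. By (a) they define a function $\mu$ such that $(T,\mu)$ is admissible.

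Let $M$ be given by Theorem \ref{main}. The block (\ref{type}) contributes $r_l-i$ to the weight $l+i$ for $i\ge0$, and nothing to smaller weights. By (b) we have $r_l-i\le r_{l+i}$. The remaining blocks of $M$ contribute at most 1. Hence $M$ has the prescribed function $s$. This completes the proof of Theorem \ref{stab}.
\end{proof}

Put $s(M)=\max_l s(l)$. The following theorem is the exact form of \cite[Theorem 5.8]{LV} for strict manifolds.

\begin{theorem}\label{height}
Let $M^{2n}$ be a strict l.c.s. manifold of height $T$.

1. If $2T\le n+1$, then $s(M)=T+1$.

2. If $2T\ge n+2$, then $n+2-T\le s(M)\le\lfloor n/2\rfloor+1$.

3. For $n\ge3$ and $1\le T\le n$, every value allowed by 1 and 2 occurs on a compact strict l.c.s. manifold of height $T$.
\end{theorem}

\begin{proof}
The largest contribution of a block of type $(a,w,k)$ is obtained for $p=k$. For the block $(0,0,T)$ it equals $\min(T,n+1-T)$. By Lemma \ref{nec} and (\ref{2r}), every other block contributes at most $\min(T,\lfloor n/2\rfloor)$. This proves 1 and 2.

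For 3 we apply Theorem \ref{main}. With $\mu=0$ we get the value in 1 and the smallest value in 2. If $2T\ge n+2$ and $n+1-T<r\le n/2$, we let $\mu$ consist of one block of type $(1,0,r)$. Its largest contribution is $\min(r,n-r)=r$, so $s(M)=r+1$.
\end{proof}

\begin{remark}
For symplectic manifolds on which $\om^T$ is the first exact power, Di Pietro and Vinogradov announced that the stabilizing index lies between $\min(T+1,n+2-T)$ and $T+1$ \cite[Theorem 3]{PV}. Assertion 1 and the lower bound in assertion 2 are the l.c.s. counterparts of their statement.
\end{remark}

\section{Examples}

In this section we spell out Theorem \ref{stab} in low dimensions, and we exhibit classical manifolds which attain its exceptional value.

For $n\le2$ all the spectral sequences are stable at $E_2$. On a strict l.c.s. 6-manifold the only higher differential which can be non-zero is $d_{2,2}:E^{0,3}_{2,2}\to E^{2,2}_{2,2}$. By (\ref{rank}) it is non-zero exactly when $[\om]\ne0$ and $[\om^2]=0$. In dimension 8 the behaviour is different: the sets $\{l: d_{l,2}\ne0\}$ of compact strict l.c.s. manifolds are precisely the finite and the cofinite subsets of $\Z$.

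Now we recall the Oeljeklaus-Toma manifolds with one complex place \cite{OT}. Let $K$ be a number field with $n-1\ge1$ real embeddings and one pair of complex embeddings $\sigma,\bar\sigma$. Let $U$ be its group of totally positive units. The group $U\ltimes\mathcal O_K$ acts through these embeddings on ${\mathbb H}^{n-1}\times\C$, where $\mathbb H$ is the upper half-plane, and the quotient $M$ is a compact complex manifold. Denote the coordinates by $(z_1,\dots,z_{n-1},z)$, and put $\varphi=\prod_j(\operatorname{Im}z_j)^{-1}$. A unit $\epsilon$ multiplies both $\varphi$ and $i\,dz\wedge d\bar z$ by $|\sigma(\epsilon)|^2$. So
$$\om=\varphi^{-1}(i\partial\bar\partial\varphi+i\,dz\wedge d\bar z),\qquad\theta=d\log\varphi$$
descend to $M$. They define a strict locally conformal K\"ahler structure \cite{OT}.

\begin{proposition}\label{ot}
These manifolds have height 2. If $n\ge3$, then $s(M)=3$, and $d_{l,2}\ne0$ for $2\le l\le n-1$.
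\end{proposition}

\begin{proof}
The forms $\beta=i\varphi^{-1}dz\wedge d\bar z$ and $\lambda=\varphi^{-1}\operatorname{Re}(i\bar\partial\varphi)$ descend to $M$, and $\om=\beta+d_1\lambda$. Since $\beta^2=0$, we get $[\om^2]=0$. Fixing all $\operatorname{Im}z_j$ gives a map of the torus $\R^{n+1}/\mathcal O_K$ to $M$. On this torus $\theta$ vanishes and $\beta$ is a non-zero constant form, so $[\om]=[\beta]\ne0$. Thus $T=2$. For $n\ge3$ Theorem \ref{height}.1 gives $s(M)=3$, and the block $(0,0,2)$ contributes 2 to each weight $l$ with $2\le l\le n-1$.
\end{proof}

\begin{remark}
1. The twisted cohomology of Oeljeklaus-Toma manifolds was computed by Istrati and Otiman \cite{IO}, and the non-vanishing of $[\om]$ is known. Proposition \ref{ot} shows that the K\"ahler theorem \cite[Theorem 6.2]{LV} does not extend to locally conformal K\"ahler manifolds, even with $E_2$ in place of $E_1$. For $n=3$ these manifolds attain the exceptional value in Theorem \ref{stab}.

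2. In view of \cite{PS}, Theorem \ref{main} should not be expected to hold within the locally conformal K\"ahler class. We do not know whether a compact manifold in this class can have a non-zero differential $d_{l,r}$ with $r\ge3$.
\end{remark}

\end{document}
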